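\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Rational Structures on $\mathbf H$-type Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper classifies the rational structures on all H-type and pseudo H-type Lie algebras. By Mal'cev's theory \cite[Chapter II]{Ra}, this is the classification of lattices in the corresponding simply connected groups up to abstract commensurability. Crandall and Dodziuk \cite{CD} proved that an H-type algebra has an orthonormal basis with structure constants $0,\pm1$. We call such a basis an \emph{integral orthonormal basis}. We also determine exactly the H-type algebras in which \emph{every} rational structure can be obtained by rescaling the vectors of such a basis.

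After \cite{CD}, Eberlein \cite{Eb} obtained rational structures from Lie triple systems, and Furutani and Markina \cite{FM1} extended the theorem of \cite{CD} to pseudo H-type algebras. In \cite{FM2} they classify the invariant orthonormal integral structures for minimal modules and centers of dimension at most $16$. (A parallel classification of signed permutation Clifford modules by binary codes is given in \cite{Do}.) They leave the classification of rational structures open, noting that it is known for the Heisenberg algebras \cite{GW}. The six-dimensional complex Heisenberg algebra has also been treated, see \cite{MR}.

We fix the notation. Let $U$ and $V$ be nonzero finite-dimensional real vector spaces with nondegenerate symmetric bilinear forms, both written $(\cdot,\cdot)$. Let $q(z)=(z,z)$ on $U$ have signature $(r,s)$, and put $m=r+s$. Suppose that $z\mapsto J_z$ is a linear map from $U$ to the skew-adjoint operators on $V$, with $J_z^2=-q(z)$. The formula
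\[
(z,[x,y])=(J_zx,y),\qquad z\in U,\quad x,y\in V,
\]
makes $N=U\oplus V$ a two-step nilpotent Lie algebra with center $U=[V,V]$. It is called a \emph{pseudo H-type} algebra \cite{Ci}, and an \emph{H-type} algebra \cite{Ka} if both forms are positive definite. The space $V$ is a module over the Clifford algebra $C=C^0\oplus C^1$ of $U$, in which $z^2=-q(z)$.

A \emph{rational structure} is a Lie algebra $N_\Q\subset N$ over $\Q$ with $N_\Q\otimes\R=N$. Equivalently, it is the rational span of a basis with integer structure constants. Our invariant comes from the \emph{adjoint algebra}
\[
E=\{a\in\End V:\ \text{there is $a^*\in\End V$ with }[ax,y]=[x,a^*y]\text{ for all }x,y\}.
\]
This is a semisimple algebra with involution $*$, whose center $K_\R$ is $\R$, $\CC$ or $\R\times\R$. Let $V_\Q$ be the projection of $N_\Q$ to $V$. The adjoint algebra of $N_\Q$ is
\[
A=\{a\in E:\ aV_\Q\subset V_\Q\}.
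\]
The equations for the pair $(a,a^*)$ are linear with rational coefficients. Hence $A$ is a \emph{rational form} of $(E,*)$, that is, a $*$-stable $\Q$-subalgebra with $A\otimes\R=E$.

Call a rational form $A$ of $(E,*)$, with center $K$, \emph{admissible} if it is Brauer equivalent to $D\otimes K$ for some quaternion algebra $D$ over $\Q$. When $m\le2$ we require that $A$ be a matrix algebra over $K$. If $K=\Q\times\Q$, Brauer equivalence is understood factor by factor. We write $\Int(a)$ for conjugation by $a$, and $e$ always denotes a vector of $U$ with $q(e)\ne0$.

\begin{theorem}\label{main}
Let $N$ be a pseudo H-type Lie algebra. Unless
\begin{equation}\label{exc}
r\text{ and }s\text{ are odd},\qquad r\equiv s\pmod 4,\qquad r\ne s,
\end{equation}
the map $N_\Q\mapsto(A,*)$ is a bijection from the isomorphism classes of rational structures on $N$ onto the isomorphism classes of admissible rational forms of $(E,*)$. In particular, this holds for every H-type algebra.

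In case \eqref{exc} it is a bijection onto the orbits of admissible forms under the subgroup of $\Aut(E,*)$ generated by $\Int(J_e)$ and the $\Int(a)$ with $a\in E$, $a^*a=\pm1$. This subgroup has index at most two.
\end{theorem}

For H-type algebras the admissible forms are listed in Table~\ref{tab}. Call a rational structure on an H-type algebra \emph{monomial} if, after an automorphism of $N$, it is spanned by real multiples of the vectors of an integral orthonormal basis. The theorem of \cite{CD} says that a monomial structure exists.

\begin{theorem}\label{mono}
Let $N$ be an H-type Lie algebra, and let $V$ be a sum of $p$ irreducible Clifford modules. Every rational structure on $N$ is monomial, except when
\begin{enumerate}
\item[(i)] $m\equiv5,6\pmod8$ and $p\ge2$, or
\item[(ii)] $m\equiv7\pmod8$, $p$ is even, and $p\ge4$.
\end{enumerate}
In each of these cases $N$ has a rational structure which is not monomial.
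\end{theorem}

In Section~\ref{appl} we deduce that an H-type group has infinitely many commensurability classes of lattices, unless $m=1$, or $m\equiv7\pmod8$ and $p=1$. In those cases it has exactly one. We do not classify the lattices within a commensurability class.

The adjoint algebra of a bilinear map is a standard tool, see \cite{Wi}. The use of the involution on the commutant of a Clifford algebra comes from the theory of compositions of quadratic forms \cite{Ri,Sh}.

\section{Proof of Theorem \ref{main}}

Write $\omega_z(x,y)=(J_zx,y)$ and $T_z=J_e^{-1}J_z$, so that $\omega_z(x,y)=\omega_e(T_zx,y)$. The $T_z$ generate the image of $C^0$ in $\End V$. If $z\notin\R e$, then $T_z$ is not a scalar, and its minimal polynomial is
\begin{equation}\label{minpol}
\xi^2-2\,\frac{(z,e)}{q(e)}\,\xi+\frac{q(z)}{q(e)}.
\end{equation}
Let $a^\top$ be the adjoint of $a$ for the form on $V$. Let $c\mapsto\tilde c$ be the anti-automorphism of $C$ fixing $U$. It agrees with $\top$ on $C^0$.

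The identity $[ax,y]=[x,by]$ means that $J_za=b^\top J_z$ for all $z$. Therefore $E$ is the commutant of $C^0$, and
\begin{equation}\label{star}
a^*=J_e^{-1}a^\top J_e .
\end{equation}
If $m$ is odd, $C^0$ is central simple. If $m$ is even, its center is $\R+\R\theta$, where $\theta$ is the product of an orthogonal basis of $U$. Since $\theta$ anticommutes with $U$, the module $V$ is free over this center. In both cases $C^0$ acts faithfully, $C^0$ and $E$ are each other's commutants, they have the same center $K_\R$, and
\begin{equation}\label{tensor}
C^0\otimes_{K_\R}E=\End_{K_\R}V .
\end{equation}
For even $m$ let $\kappa\mapsto\bar\kappa$ be the conjugation of $K_\R$ and put $\Nm\kappa=\kappa\bar\kappa$. We have $z\kappa=\bar\kappa z$ for $z\in U$. By \eqref{star}, $\kappa^*=\bar\kappa$ if $m\equiv0\pmod4$, while $\kappa^*=\kappa$ and $\tilde\kappa=\bar\kappa$ if $m\equiv2\pmod 4$.

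An automorphism of $N$ acts on $V=N/U$, and so acts on $(E,*)$ by conjugation. Call it \emph{inessential} if it acts trivially on $E$. The dilations $z+x\mapsto t^2z+tx$ are inessential. So are the maps $z+x\mapsto z+\beta(x)+x$, where $\beta:V\to U$ is linear.

\begin{lemma}\label{normal}
After an inessential automorphism, a rational structure has the form $U_\Q\oplus V_\Q$ with $q$ rational on $U_\Q$. The even Clifford algebra $C^0_\Q$ of $U_\Q$ then preserves $V_\Q$. It has the same center $K$ as $A$, and $C^0_\Q\otimes_KA=\End_KV_\Q$.
\end{lemma}

\begin{proof}
The space $U_\Q=[N_\Q,N_\Q]$ is a rational structure on $U$. A suitable $\beta$ moves a complement of $U_\Q$ in $N_\Q$ into $V$.

Let $U'=\{z:(z,U_\Q)\subset\Q\}$ and choose $e\in U'$. For $z\in U'$ the form $\omega_z$ is rational on $V_\Q$, so $T_z$ preserves $V_\Q$. By \eqref{minpol}, $q(z)/q(e)\in\Q$. After a dilation $q(e)=\pm1$. Then $q$ is rational on $U'$, and so $U'=U_\Q$. The $T_z$ with $z\in U_\Q$ generate $C^0_\Q$. The remaining assertions may be checked after tensoring with $\R$, where they follow from \eqref{tensor}.
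\end{proof}

We use the following facts about a nondegenerate rational quadratic form $\varphi$ of dimension $m$, see \cite[Chapters V, VI]{Lam}. Let $c(\varphi)$ be the Brauer class of its Clifford algebra if $m$ is even, and of $C^0(\varphi)$ if $m$ is odd. It is the class of a quaternion algebra, and over $\Q$ such classes form a group. For odd $m$ we have $c(\lambda\varphi)=c(\varphi)$. For even $m$, let $d$ be the signed discriminant. Then $C^0(\varphi)$ has center $K=\Q[\xi]/(\xi^2-d)$ and class $c(\varphi)\otimes K$, and $c(\lambda\varphi)=c(\varphi)+(\lambda,d)$. The classes split by $K$ are the $(\lambda,d)$. By the Hasse--Minkowski theorem, $\varphi$ is determined by its signature $(r,s)$, its determinant and $c(\varphi)$. If $m\ge3$, the last two can be prescribed arbitrarily, provided that over $\R$ they take the values dictated by the signature.

In particular, the algebras $A$ and $C^0_\Q$ of Lemma~\ref{normal} are Brauer equivalent. Since $C^0_\Q=K$ for $m\le2$, the adjoint algebra of a rational structure is always admissible. The next lemma is the converse.

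\begin{lemma}\label{exist}
Let $A$ be admissible. There is a rational structure $U_\Q$ on $U$, with $q$ rational on it, such that $C^0_\Q$ has the same center and Brauer class as $A$. For every such $U_\Q$ there is a rational structure $U_\Q\oplus V_\Q$ on $N$ with adjoint algebra $A$.
\end{lemma}

\begin{proof}
A rational form of the algebra $K_\R$ is determined, as a subset, by its isomorphism type. So the centers agree as soon as $q|U_\Q$ has the right discriminant, and for $m\le2$ nothing else is needed. For $m\ge3$, write $[A]=c\otimes K$ with $c$ a quaternion class. If $K_\R\ne\CC$, then $c\otimes\R=c(q)$ by \eqref{tensor}. If $K_\R=\CC$, we arrange this by adding $(-1,d)$ to $c$ if necessary. The existence theorem just quoted gives $U_\Q$.

Now $B=C^0_\Q\otimes_KA$ is a matrix algebra $M_n(K)$, and $B\otimes\R=\End_{K_\R}V$. Hence $V\simeq K^n\otimes\R$ as a $B\otimes\R$-module, and $B$ preserves a rational structure $W$ on $V$. Take $e\in U_\Q$, and let $\dagger$ be the adjoint for $\omega_e$. It is $*$ on $A$ and $b\mapsto e^{-1}\tilde be$ on $C^0_\Q$, so it preserves $B$. Consider the space of alternating forms $\omega$ on $V$ with
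\[
\omega(bx,y)=\omega(x,b^\dagger y)\qquad\text{for all }b\in B.
\]
It consists of the forms $\omega_e(\kappa x,y)$ with $\kappa=\kappa^*\in K_\R$. In a basis of $W$ it is defined by rational linear equations. So it contains a form which is rational on $W$ and has $\kappa$ close to $1$. Then $\kappa=t^2$ with $t=t^*\in K_\R^\times$.

Thus $\omega_e$ is rational on the $B$-module $V_\Q=tW$. So is $\omega_z=\omega_e(T_z\cdot,\cdot)$ for every $z\in U_\Q$, which means that $[V_\Q,V_\Q]\subset U_\Q$. The adjoint algebra of this rational structure contains $A$, and hence equals $A$.
\end{proof}

For uniqueness we need two preliminary lemmas. The second is a version of a standard computation with similitudes, cf.\ \cite[\S13]{KMRT}.

\begin{lemma}\label{similar}
If two rational forms $\varphi,\varphi'$ have the same signature $(r,s)$ and isomorphic even Clifford algebras, then $\varphi'\simeq\lambda\varphi$ with $\lambda>0$. If $m$ is even and $\mu>0$ is a norm from the center $K$ of $C^0(\varphi)$, then $\mu\varphi\simeq\varphi$.
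\end{lemma}

\begin{proof}
For odd $m$ take $\lambda=\det\varphi\det\varphi'$. For even $m$ the discriminants agree, and $c(\varphi')-c(\varphi)$ is split by $K$, so it equals some $(\lambda,d)$. This class is trivial over $\R$. Hence $\lambda<0$ forces $d>0$, and we then replace $\lambda$ by $-d\lambda$. In all cases $\varphi'$ and $\lambda\varphi$ have the same invariants. So do $\mu\varphi$ and $\varphi$, because $(\mu,d)=0$.
\end{proof}

\begin{lemma}\label{twist}
Let $m\equiv2\pmod4$. Let $U_\Q$ and $K$ be as in Lemma~\ref{normal}. Suppose that $\kappa\in K^\times$ and that $(\Nm\kappa)q\simeq q$ on $U_\Q$. Then there are an invertible $g\in C^0_\Q$ and $\psi\in\GL(U_\Q)$ with
\begin{equation}\label{gk}
[gx,gy]=\psi[\kappa x,y]\qquad\text{for all }x,y\in V.
\end{equation}
The same holds with $U,K_\R,C^0$ in place of $U_\Q,K,C^0_\Q$.
\end{lemma}

\begin{proof}
The proof is the same over both fields. Put $\mu=\Nm\kappa$ and choose $f\in\GL(U_\Q)$ with $q\circ f=\mu q$. Define a linear bijection of the Clifford algebra $C_\Q$ of $U_\Q$ by
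\[
\Phi(z_1\cdots z_k)=\mu^{-\lfloor k/2\rfloor}f(z_1)\cdots f(z_k).
\]
It is well defined: over $\CC$ it is the automorphism induced by the isometry $f/\sqrt\mu$, multiplied by $\sqrt\mu$ on the odd part. After composing $f$ with a reflection if necessary, $\Phi$ is the identity on $K$. By the Skolem--Noether theorem, $\Phi=\Int(g)$ on $C^0_\Q$ for some $g\in C^0_\Q$.

The map $y\mapsto g^{-1}\Phi(y)g$ is an automorphism of the $C^0_\Q$-bimodule $C^1_\Q=eC^0_\Q$. It is therefore right multiplication by some $\nu\in K^\times$, and so
\[
f(z)=gz\nu g^{-1}.
\]
Squaring gives $\Nm\nu=\mu$. Replacing $g$ by $gt$ with $t\in K^\times$ multiplies $\nu$ by $t/\bar t$. By Hilbert's Theorem 90 we may thus assume that $\nu=\kappa$.

Since $\Phi$ commutes with $c\mapsto\tilde c$, the element $\lambda=\tilde gg$ lies in $K$. Since $\tilde\lambda=\lambda$, it is a scalar. Hence $\tilde gf(z)g=\lambda z\kappa$. This says that $(f(z),[gx,gy])=\lambda(z,[\kappa x,y])$, which gives \eqref{gk}.
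\end{proof}

\begin{lemma}\label{unique}
Two rational structures with the same adjoint algebra $A\subset E$ differ by an inessential automorphism.
\end{lemma}

\begin{proof}
Write them as $U_1\oplus V_1$ and $U_2\oplus V_2$, as in Lemma~\ref{normal}. The even Clifford algebras of $U_1$ and $U_2$ have the same center, Brauer class and dimension. By Lemma~\ref{similar}, after a dilation there is an isometry of $U$ taking $U_1$ to $U_2$. Composing with a reflection of $U_1$, we may assume that it has determinant $1$. It is then $\Int(g)$, where $g$ is a product of an even number of vectors with $q=\pm1$. We have $\tilde gg=\pm1$ and $[gx,gy]=\pm g[x,y]g^{-1}$, so $g$ defines an inessential automorphism. We may therefore assume that $U_1=U_2=U_\Q$.

Now $\End_KV_1=C^0_\Q\otimes_KA=\End_KV_2$ inside $\End V$, and $V_1$, $V_2$ are isomorphic modules over this algebra. The real extension of an isomorphism commutes with $\End_{K_\R}V$. Thus $V_2=tV_1$ with $t\in K_\R^\times$. Put $\kappa=t^*t$. For $x,y\in V_1$ we have $[\kappa x,y]=[tx,ty]\in U_\Q$. Hence $\kappa$ preserves $V_1$, and $\kappa\in K$.

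If $m\not\equiv2\pmod4$, then $\kappa^*=\kappa$ gives $\kappa\in\Q$. The map $z+x\mapsto\kappa z+tx$ is the required automorphism.

If $m\equiv2\pmod4$, then $\Nm\kappa=(\Nm t)^2>0$. By Lemmas~\ref{similar} and~\ref{twist}, there are rational $g$ and $\psi$ satisfying \eqref{gk}. The required automorphism is $z+x\mapsto\psi^{-1}z+tg^{-1}x$.
\end{proof}

Let $G$ be the image of $\Aut N$ in $\Aut(E,*)$. An isomorphism of rational structures extends to an automorphism of $N$. So Lemmas~\ref{exist} and~\ref{unique} give a bijection between isomorphism classes of rational structures and $G$-orbits of admissible forms. The $\Aut(E,*)$-orbits are the isomorphism classes of these forms. It remains to find $G$.

Since $eUe=U$, the operator $J_e$ extends to an automorphism of $N$. Thus $\Int(J_e)\in G$, and for even $m$ it is nontrivial on $K_\R$. An automorphism of $(E,*)$ which is trivial on $K_\R$ has the form $\Int(a)$, where $a\in E$ and $\kappa=a^*a\in K_\R^\times$. We have $[ax,ay]=[\kappa x,y]$, so $\Int(a)\in G$ if $\kappa=\pm1$. Multiplying $a$ by an element of $K_\R^\times$, we can reach $\kappa=\pm1$ unless
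\[
m\equiv2\pmod4,\qquad K_\R=\R\times\R,\qquad\Nm\kappa<0 .
\]
The first two conditions say that $r,s$ are odd and congruent modulo $4$. The sign of $\Nm\kappa$ is multiplicative, so $G$ has index at most two. We claim that under these three conditions $\Int(a)\in G$ if and only if $r=s$.

The commutant of $E$ is $C^0$. So $\Int(a)\in G$ if and only if $ag^{-1}$ extends to an automorphism of $N$ for some $g\in C^0$, that is, if and only if \eqref{gk} has a real solution. If $r=s$, it has one by Lemma~\ref{twist}.

Conversely, \eqref{gk} means that $\tilde gzg=f(z)\kappa$ for some $f\in\GL(U)$. Then $g^{-1}e^{-1}zg=f(e)^{-1}f(z)$, and \eqref{minpol} shows that $q\circ f=\mu q$ for a constant $\mu$. Put $b=g\tilde g$. Squaring $\tilde gzg=f(z)\kappa$ gives
\[
zbz^{-1}=\mu\,(\Nm\kappa)\,b^{-1}\qquad\text{whenever }q(z)\ne0 .
\]
Hence $b$ commutes with all $e^{-1}z$ and lies in $K_\R$. As $\tilde b=b$, it is real. Therefore $\mu\Nm\kappa=b^2>0$. So $\mu<0$, which forces $r=s$. This proves the claim and Theorem~\ref{main}.

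\section{Proof of Theorem \ref{mono}}

In this section $N$ is of H-type. If $m\equiv3\pmod4$, there are two irreducible Clifford modules, and we denote their multiplicities in $V$ by $p_+,p_-$. Up to isometric isomorphism, $N$ is determined by $m$, $p$ and, when $m\equiv3\pmod4$, the unordered pair $\{p_+,p_-\}$.

In Table~\ref{tab}, the algebra $E$ is read off from the classification of Clifford modules \cite[Chapter I]{LM}. The type of $*$ is known from the computation of the groups $\{a:a^*a=1\}$ in \cite{Sa}, and is also visible in the models below. If $m\equiv3\pmod4$, the involution has signature $\{p_+,p_-\}$. Thus $m$ and $(E,*)$ determine $N$. The admissible forms are the algebras in the last column, with any involution of the stated type and signature. The algebra $D$ is called definite if $D\otimes\R=\HH$, and the real quadratic algebras $K$ include $\Q\times\Q$.

\begin{table}[ht]
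\centering\small
\begin{tabular}{|c|c|c|l|}
\hline
$m\bmod8$&$E$&$*$&admissible $A$\\
\hline
1&$M_{2p}(\R)$&symplectic&$M_p(D)$; $D$ indefinite\\
2&$M_{2p}(\CC)$&symplectic&$M_p(D\otimes K)$; $K$ imaginary\\
3&$M_p(\HH)$&symplectic&$M_p(D)$; $D$ definite\\
4&$M_p(\HH)^2$&unitary&$M_p(D\otimes K)$; $D$ definite, $K$ real\\
5&$M_p(\HH)$&orthogonal&$M_p(D)$; $D$ definite\\
6&$M_p(\CC)$&orthogonal&$M_p(K)$, $M_{p/2}(D\otimes K)$; $K$ imaginary\\
7&$M_p(\R)$&orthogonal&$M_p(\Q)$, $M_{p/2}(D)$; $D$ indefinite\\
0&$M_p(\R)^2$&unitary&$M_p(K)$, $M_{p/2}(D\otimes K)$; $D$ indefinite, $K$ real\\
\hline
\end{tabular}
\caption{Adjoint algebras. For $m\le2$ only $D=M_2(\Q)$ is allowed.}\label{tab}
\end{table}

A \emph{model} is an H-type algebra with an integral orthonormal basis $z_k,v_i$ and a rational structure spanned by multiples of these vectors. By Theorem~\ref{main}, the first assertion of Theorem~\ref{mono} follows once we realize each admissible $(A,*)$, outside cases (i) and (ii), by a model with the given $m$.

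Models arise as follows. Let $W$ be a rational vector space with a positive definite form and an orthogonal basis. Let $I_1,\dots,I_m$ be anticommuting skew-adjoint operators with $I_k^2=-a_k$, $a_k\in\Q_{>0}$, which permute the coordinate lines. Then $J_{z_k}=I_k/\sqrt{a_k}$ is a signed permutation of the normalized basis of $W\otimes\R$. The space $W$ and the vectors $\sqrt{a_k}\,z_k$ span a rational structure. We call such a model a \emph{block}. Put
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y_t=\begin{pmatrix}0&-t\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For rational $t>0$, the \emph{$t$-double} of a block is $W\otimes\Q^2$, with the form $\langle1,t\rangle$ on $\Q^2$ and the $m+1$ operators $I_k\otimes Z$, $1\otimes Y_t$. It is again a block.

Call an operator on a model \emph{special} if it is a nonzero real multiple of a signed permutation of the $v_i$. Give a quaternion algebra $D=(\alpha,\beta)$ the inner product in which its standard basis $1,\qi,\qj,\qk$ is orthogonal, with squared lengths $1,|\alpha|,|\beta|,|\alpha\beta|$. For $u=\qi,\qj,\qk$, the left and right multiplications $L_u,R_u$ are multiples of signed permutations of the normalized basis. They are skew-adjoint if $u^2<0$ and self-adjoint if $u^2>0$. In particular, for $D=(-a,-b)$ with $a,b>0$, the operators
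\begin{equation}\label{seven}
L_\qi\otimes Z,\quad L_\qj\otimes Z,\quad L_\qk\otimes Z,\quad 1\otimes Y_1,\quad R_\qi\otimes X,\quad R_\qj\otimes X,\quad R_\qk\otimes X
\end{equation}
form a block on $D\otimes\Q^2$, with $(a_1,\dots,a_7)=(a,b,ab,1,a,b,ab)$.

\begin{lemma}\label{ops}
Suppose that a model with $m$-dimensional center has adjoint algebra $(A,*)$.
\begin{enumerate}
\item[(a)] Let $h_1,\dots,h_n\in A$ be special, with $h_i^*=h_i$. Then $M_n(A)$, with the involution adjoint to the hermitian form $\langle h_1,\dots,h_n\rangle$, is realized by a model with the same $m$.
\item[(b)] $(A,*)$ is realized by a model with $(m+8)$-dimensional center.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $h_i=c_iS_i$, where $c_i>0$ and $S_i$ is a signed permutation. Give $V$ the bracket $[h_ix,y]$, which is alternating and rational, and the inner product $c_i(x,y)$. The new operators $J_zS_i$ are skew-adjoint and multiply lengths by $|z|$. So we again have a model, with the basis of $V$ divided by $\sqrt{c_i}$. The $T_z$ are unchanged, because $S_i\in E$. The orthogonal sum of these $n$ modules is the required model.

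(b) Let $I_k$ be the operators \eqref{seven} with $a=b=1$. The nine matrices $I_k\otimes Y_1$, $1\otimes X$, $1\otimes Z$ are anticommuting symmetric signed permutation matrices $P_0,\dots,P_8$ of size $16$. On $V\otimes\R^{16}$ take the operators $J_{z_k}\otimes1$ for $k<m$ and $J_{z_m}\otimes P_i$ for $0\le i\le8$. Use the rational structure $V_\Q\otimes\Q^{16}$, and scale the nine new central vectors as $z_m$ was scaled. This is a model. The products $P_iP_j$ generate $M_{16}(\R)$, so the new even Clifford algebra is $C^0\otimes M_{16}(\R)$. Its commutant is $E\otimes1$, with the same involution by \eqref{star}.
\end{proof}

For $m\ge3$ the admissible algebras depend only on $m$ modulo $8$ and the multiplicities. By (b) it suffices to treat $m\le10$.

Recall that an involution on a matrix algebra is adjoint to a hermitian or skew-hermitian form, unique up to a central factor \cite[\S4]{KMRT}. We use two classification theorems \cite[Chapter 10]{Sch}.
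\begin{enumerate}
\item[(H1)] Over a quaternion algebra over a number field, with its canonical involution, hermitian forms are classified by their rank and their signatures at the ramified real places.
\item[(H2)] Over a quaternion algebra over a real quadratic field $K$, with a unitary involution, hermitian forms $h$ are classified by their rank and by $\Nrd h\in\Q^\times/\Nm K^\times$. (There are no signatures, since the real place of $\Q$ splits in $K$.)
\end{enumerate}
Below, $A$ is identified by exhibiting a subalgebra of the dimension given in Table~\ref{tab}. The involution is computed from \eqref{star}. It equals $\top$ on operators which commute with all $I_k$.

\subsection*{$m=1,2,9,10$}
By (H1), the algebras in the table carry only one symplectic involution up to isomorphism. By Lemma~\ref{ops}(a), it is enough to realize them for $p=1$.

The $1$-double of $\Q$, taken with no operators, has $m=1$ and $A=M_2(\Q)$. Its $t$-double has $m=2$ and $A=M_2(\Q(\sqrt{-t}))$.

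Next, double \eqref{seven}, with $a=b=1$, first by $t$ and then by $t'$. The form $7\langle1\rangle\perp\langle t,t'\rangle$ has the same invariant $c$ as $\langle-1,t,t'\rangle$. So $A=(t,t')$, which is an arbitrary indefinite quaternion algebra. A further $t''$-double has $A=(t,t')\otimes K$ with $K=\Q(\sqrt{-tt't''})$. This gives every $D\otimes K$, since $D$ can be chosen indefinite when $K$ is imaginary.

\subsection*{$m=3$}
Let $D$ be definite, and take $W=D$ with the operators $L_\qi,L_\qj,L_\qk$. Then $A=R_D\simeq D$, with the canonical involution. By (H1), Lemma~\ref{ops}(a) with $h_i=\pm1$ gives all admissible forms.

\subsection*{$m=5,6$}
Here $p=1$. For the first five operators in \eqref{seven}, the algebra $A$ is spanned by $1$, $R_\qi\otimes1$, $R_\qj\otimes X$ and $R_\qk\otimes X$. It is isomorphic to $D$, and its skew elements form the line corresponding to $\qi$. An orthogonal involution on a quaternion algebra is determined by its line of skew elements, and any invertible pure quaternion can serve as $\qi$. This settles $m=5$.

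The first six operators give $A=\Q(\sqrt{-ab})$ with the trivial involution. This settles $m=6$.

\subsection*{$m=7$}
The block \eqref{seven} has $A=\Q$. Lemma~\ref{ops}(a) then gives every orthogonal involution on $M_p(\Q)$. Outside case (ii), it remains to treat $p=2$ and $A=D$ indefinite.

Write $D=(\alpha,\beta)$ with $\alpha,\beta>0$. Any given invertible pure quaternion can be taken as $\qk$ if its square is negative, and as $\qj$ if its square is positive. On $W=D\otimes(-1,-1)$ use the seven operators
\begin{equation}\label{indef}
L_\qk\otimes1,\qquad L_\qi\otimes L_u,\qquad L_\qj\otimes R_u,
\end{equation}
where $u$ runs over the three imaginary units of $(-1,-1)$. Then $A=R_D\otimes1\simeq D$, and the skew line corresponds to $\qk$. Lemma~\ref{ops}(a) with $n=1$ and $h_1=R_\qi\otimes1$ changes the skew line to that of $\qj$. So every orthogonal involution on $D$ is realized.

\subsection*{$m=4,8$}
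Take the $t$-double of the block for $m=3$, of \eqref{seven}, or of \eqref{indef}. The product $\theta=I_1\cdots I_m$ is special, $\theta^*=-\theta$, and $\theta^2$ is a positive constant times $t$. So $K=\Q[\theta]$ is an arbitrary real quadratic algebra. The three adjoint algebras are $D\otimes K$, $K$ and $D\otimes K$.

Let $\tau_D$ be the tensor product of the canonical involution of $D$ and the conjugation of $K$. In the first case the involution is $\tau_D$. In the third it becomes $\tau_D$ after Lemma~\ref{ops}(a) is applied with $n=1$ and $h_1=\qk\theta$. Thus, for each $D$ allowed by the table and each invertible pure $u\in D$, some model realizes $(D\otimes K,\tau_D)$ with $u\theta$ special.

If $K=\Q\times\Q$, the unitary involution on $A$ is unique up to isomorphism. If $K$ is a field and $A=M_p(K)$, it is adjoint to a diagonal form with rational entries. Lemma~\ref{ops}(a) covers both cases.

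Now let $K$ be a field and $A=M_n(B)$ with $B=D_0\otimes K$. The involution is adjoint to a hermitian form $h$ over $(B,\tau_{D_0})$. Put $\delta=\Nrd h$.

Suppose that $n$ is odd. On the symmetric elements of $B$, the reduced norm is a rational quaternary form representing $1$. It therefore represents all positive rationals. Since $\Nm\theta<0$, some symmetric $b$ has $\Nrd b\in\delta\Nm K^\times$. By (H2), $h\simeq\langle b,\dots,b\rangle$. So the involution is adjoint to $\langle1,\dots,1\rangle$ for the unitary involution $\Int(b^{-1})\circ\tau_{D_0}$ of $B$. By Albert's theorem \cite[(2.22)]{KMRT}, every unitary involution of $B$ is $\tau_D$ for some decomposition $B=D\otimes K$. Lemma~\ref{ops}(a) applies.

Suppose that $n$ is even. A change of the unitary involution on $B$ multiplies $\delta$ by the $n$th power of a rational number, so the class of $\delta$ does not depend on that involution. Let $S$ be the set of places of $\Q$ which ramify in $D_0$ and split in $K$. By weak approximation in $K$, there is a nonsquare $\alpha\in\delta\Nm K^\times$ which is a nonsquare at every place of $S$. Choose a prime $\ell$ inert in both $K$ and $\Q(\sqrt\alpha)$. Let $D$ be ramified exactly at $S$ or at $S\cup\{\ell\}$, whichever has even cardinality. Then $D\otimes K\simeq B$, and $D$ contains a pure $u$ with $u^2=\alpha$. Since $\Nrd(u\theta)=\alpha\Nm\theta$, (H2) shows that the involution is adjoint to $\langle u\theta,1,\dots,1\rangle$ over $(B,\tau_D)$. Lemma~\ref{ops}(a) applies again.

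\bigskip

This proves the first assertion of Theorem~\ref{mono}. For the second we use a symmetry of models. Let $A_0$ be the adjoint algebra of the rational span of the unscaled basis $z_k,v_i$. We write operators as matrices in the basis $v_i$, and let $\mathrm{Gal}(\overline\Q/\Q)$ act on their entries.

\begin{lemma}\label{galois}
After an automorphism of $N$, a model has $V_\Q$ spanned by vectors $\beta_iv_i$ with $\beta_i^4\in\Q$. For each $\gamma\in\mathrm{Gal}(\overline\Q/\Q)$ there is then a $\Q(\sqrt{-1})$-linear automorphism $\phi$ of $(A\otimes\Q(\sqrt{-1}),*)$ with $\phi(a)=\gamma(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let the rational structure be spanned by the vectors $\alpha_kz_k$ and $\beta_iv_i$. After the dilation in Lemma~\ref{normal}, $\alpha_k^2\in\Q$. Join $i$ to $j$ if $[v_i,v_j]\ne0$. Along each edge we have $\beta_i^2\beta_j^2\in\Q$. On a component of this graph containing an odd cycle, it follows that $\beta_i^4\in\Q$. On a bipartite component, multiplying one side by $t$ and the other by $t^{-1}$ is an automorphism of $N$. We use it to make one $\beta_i$ equal to $1$, and then $\beta_i^2\in\Q$ on that component.

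The algebras $A$ and $A_0$ now have the same $\overline\Q$-span $\overline E$. The map $\gamma$ preserves $\overline E$ and commutes with $*$. On $A$ it agrees with $\Int(\Delta)$, where $\Delta=\mathrm{diag}(\gamma(\beta_i)/\beta_i)$. Hence $\phi=\Int(\Delta)$ is an automorphism of $(\overline E,*)$. The diagonal entries of $\Delta$ are fourth roots of unity, so $\Delta$ preserves $V_\Q\otimes\Q(\sqrt{-1})$.
\end{proof}

\subsection*{$m\equiv6\pmod 8$, $p\ge2$}
Let $K=\Q(\sqrt{-d})$, where $d>0$ is not a square. Let $\ell\equiv1\pmod4$ be a prime which splits in $K$. Since $p\ge2$, weak approximation gives a $p$-dimensional quadratic form over $K$ whose completions at the two places above $\ell$ have different Witt indices. Give $A=M_p(K)$ the adjoint involution. It is admissible, and the two factors of $A\otimes\Q_\ell$ are not isomorphic as algebras with involution.

Suppose that $A$ came from a model. Its center would be generated by $\sqrt d\,J_{z_1}\cdots J_{z_m}$. Take $\gamma$ with $\gamma(\sqrt d)=-\sqrt d$. The automorphism $\phi$ of Lemma~\ref{galois} changes the sign of this generator. Since $\sqrt{-1}\in\Q_\ell$, it extends to $A\otimes\Q_\ell$ and interchanges the two factors. This is a contradiction.

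\subsection*{$m\equiv5,7\pmod 8$ in cases (i) and (ii)}
Here $E$ is central simple of degree $2n$ with $n\ge2$, and $*$ is orthogonal. For such an algebra $A$ over any field of characteristic zero, the reduced norms of the invertible skew elements lie in a single square class $\delta(A)$ \cite[\S7]{KMRT}. We use the theorem of Merkurjev and Tignol \cite{MT}, \cite[(13.38)]{KMRT}: \emph{if $g\in A$ satisfies $g^*g=\mu$ and $\Nrd g=-\mu^n$ for a nonzero scalar $\mu$, then $A$ is Brauer equivalent to the quaternion algebra $((-1)^n\delta(A),\mu)$.}

There are finitely many arrays of structure constants $0,\pm1$. So $\sqrt{-1}$ and the numbers $\sqrt{\delta(A_0)}$, for all integral orthonormal bases of $N$, generate a number field $F$. Choose distinct primes $\ell,\ell'$ which split completely in $F$. Choose $D$ ramified at $\ell$ with $M_n(D)\otimes\R\simeq E$. Give $A=M_n(D)$ the involution adjoint to a skew-hermitian form $\langle u_1,\dots,u_n\rangle$, with $u_i$ pure. Then $\delta=\prod\Nrd u_i$ represents $\delta(A)$. By weak approximation we can arrange that
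\[
(A,*)\otimes\R\simeq(E,*),\qquad\delta\in\Q_\ell^{\times2},\qquad\delta\notin\Q_{\ell'}^{\times2}.
\]
Indeed, at $\ell$ we may use pairs $\qi,\qi$ and, if $n$ is odd, one triple $\qi,\qj,\qk$. At $\ell'$ the norms of pure quaternions lie in more than one square class. The algebra $A$ is admissible, and $\delta$ is not a square in $F$.

Suppose that $A$ came from a model. Take $\gamma$ fixing $F$ with $\gamma(\sqrt\delta)=-\sqrt\delta$, and let $\phi$ be as in Lemma~\ref{galois}. On the skew elements of $\overline E$, the reduced norm is the square of a polynomial $\Pf$, the Pfaffian. This polynomial takes values in $F$ on the skew elements of $A_0$, so it commutes with $\gamma$. For an invertible skew $a\in A$ we have $\Pf(a)\in\Q^\times\sqrt\delta$, and therefore
\[
\Pf(\phi(a))=\Pf(\gamma(a))=\gamma(\Pf a)=-\Pf(a).
\]
Write $\phi=\Int(g)$ with $g\in A\otimes\Q(\sqrt{-1})$ and $g^*g=\mu$ a scalar. Then $\Pf(\phi(a))=\mu^{-n}\Nrd(g)\Pf(a)$, so $\Nrd g=-\mu^n$. Both $-1$ and $\delta$ are squares in $\Q_\ell$. The theorem quoted above now shows that $D$ splits at $\ell$, a contradiction.

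By Theorem~\ref{main}, the admissible algebras in the last two subsections belong to rational structures, and these are not monomial. This completes the proof of Theorem~\ref{mono}.

\section{Examples and applications}\label{appl}

For H-type groups, Theorem~\ref{main} and (H1) give the following parameters for the commensurability classes of lattices, whatever the module $V$.
\begin{itemize}
\item $m\equiv1\pmod8$, $m>1$: the indefinite quaternion algebras over $\Q$.
\item $m=2$: the imaginary quadratic fields.
\item $m\equiv2\pmod8$, $m>2$: the $\Q$-algebras $D\otimes K$ with $K$ imaginary quadratic.
\item $m\equiv3\pmod8$: the definite quaternion algebras over $\Q$.
\end{itemize}
For the other residues the involution matters. If $V$ is irreducible, the parameters are as follows.
\begin{itemize}
\item $m\equiv4\pmod8$: the pairs $(D,K)$ with $D$ definite and $K$ real. The algebra $D$ is recovered from $(D\otimes K,\tau_D)$ as the one generated by commutators of skew elements.
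\item $m\equiv5\pmod8$: the pairs consisting of a definite $D$ and a quadratic field which embeds in it.
\item $m\equiv6\pmod8$: the imaginary quadratic fields.
\item $m\equiv7\pmod8$: a single class.
\item $m\equiv0\pmod8$: the real quadratic fields and $\Q\times\Q$.
\end{itemize}

For an explicit rational structure which is not monomial, take $m=6$, $p=2$, $K=\Q(\sqrt{-2})$ and the form $\langle1,3+2\sqrt{-2}\rangle$. Its determinant has odd valuation at exactly one of the two places above $17$. So the two completions are not similar, and the argument of the previous section applies with $\ell=17$.

\begin{corollary}
A pseudo H-type group has exactly one commensurability class of lattices if $m=1$ or $\dim V=2^{(m-1)/2}$. Otherwise it has infinitely many.
\end{corollary}

\begin{proof}
By \eqref{tensor}, the second condition means that $E=\R$, and then $A=\Q$. If $m=1$, then $A$ is a matrix algebra over $\Q$ with its unique symplectic involution. In all other cases we exhibit infinitely many non-isomorphic admissible forms.

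If $m=2$, take matrix algebras with symplectic involution over the infinitely many $K$ with $K\otimes\R=K_\R$. If $m\ge4$ is even, then $E=E'\otimes K_\R$, where the fixed algebra $E'$ of $\Int(J_e)$ is central simple over $\R$ and stable under $*$. The pair $(E',*)$ has a rational form $A'$ which is a matrix algebra over $\Q$ or over $(-1,-1)$. Take the algebras $A'\otimes K$.

Let $m\ge3$ be odd. If $E$ has even degree $2n$, then $E\simeq M_n(D)\otimes\R$ for infinitely many $D$. The involution is adjoint to a hermitian or skew-hermitian form over $D\otimes\R$, and a nearby form defined over $D$ is isometric to it. If $E$ has odd degree at least $3$, the involution is adjoint to a real quadratic form. This has infinitely many dissimilar rational forms $\varphi$, distinguished by $c(\varphi)$.
\end{proof}

Integral orthonormal bases span only finitely many isomorphism classes of rational structures. So, outside the two cases of the corollary, the lattices constructed in \cite{CD,FM1,FM2} miss infinitely many commensurability classes.

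The center of each of those lattices is a cubic lattice in $U$. We finish by determining all possible centers. Identify the group with $N$, with the product $x\cdot y=x+y+\frac12[x,y]$.

\begin{theorem}
Let $N$ be of H-type. A lattice $\Lambda\subset U$ is the center of a lattice in the group $N$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] The form $q|\Lambda$ is a positive real multiple of a rational form $\varphi$.
\item[(b)] If $m\equiv0,6,7\pmod8$ and $p$ is odd, then $C^0(\varphi)$ is a matrix algebra over its center.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) is necessary by Lemma~\ref{normal}. By Table~\ref{tab}, condition (b) says exactly that some admissible $A$ has the center and Brauer class of $C^0(\varphi)$. So it is necessary too.

Conversely, assume (a) and (b). After a dilation, Lemma~\ref{exist} gives a rational structure $\Q\Lambda\oplus V_\Q$. Choose a full lattice $M\subset V_\Q$ with $[M,M]\subset2\Lambda$. Then $\Lambda\oplus M$ is a discrete cocompact subgroup with center $\Lambda$.
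\end{proof}

\end{document}
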